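\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newcommand{\cf}{\mathrel{\Box\!\!\rightarrow}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\PCO}{\mathcal{PCO}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\SET}[1]{\mathbf{#1}}
\newcommand{\bneg}{\dot\neg}

\title{Multiteam semantics for interventionist counterfactuals: expressive completeness beyond finiteness and rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbero and Sandu \cite{BS} proved that, over finite signatures and finite data tables, their infinitary language $\PCO^\omega$ defines exactly the classes of causal multiteams that contain the empty ones and are closed under rescaling. We extend this theorem to arbitrary probability distributions and all countable signatures, including real-valued variables with continuous causal laws. Unconditional \emph{do} expressions suffice, and single formulas with nested countable connectives define exactly the Borel classes. For a discrete signature of infinite size $\kappa$, disjunctions of length $\kappa$ are necessary and sufficient. In the original setting, sets of finitary formulas already suffice.

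We then drop closure under rescaling. For finite multiteams of any signature, we characterize the classes definable with the strict tensor disjunction, with or without Boolean negation, both by sets of formulas and by single finitary formulas. It follows that no finitary formula of these languages expresses probabilistic independence.
\end{abstract}

\section{Introduction}

Pearl's ``ladder of causation'' \cite{PM} sorts causal questions into three kinds. We may ask how often the patients who take a drug recover (association), how often patients would recover if all were given the drug (intervention), or how likely it is that a patient who died untreated would have been saved by it (counterfactual).

Barbero and Sandu \cite{BS} gave a single semantics for the three kinds. Their models, \emph{causal multiteams}, are data tables equipped with structural equations. Their language $\PCO$ combines probability statements with a conditional $\supset$ for observing and a conditional $\cf$ for intervening. Its extension $\PCO^\omega$ by countable disjunctions has an exact semantic characterization \cite[Theorem 7.1]{BS}: over a finite signature, a class of finite causal multiteams is definable by a set of $\PCO^\omega$ formulas iff it contains the empty multiteams and is closed under \emph{rescaling}, that is, under changes of the table that preserve all relative frequencies.

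The example of the drug shows what this theorem leaves out. A dose is a real number, a treatment may last any number of days, and a probability of recovery need not be rational. Moreover, some statements about a trial, such as the claim that the patients can be split into groups of prescribed compositions, are not invariant under rescaling.

The closest later work is that of Barbero and Virtema \cite{BV}. They characterize $\PCO$ and its fragments, over finite signatures, by families of linear inequalities. In the extended version of their paper they find that the \emph{strict tensor disjunction} is needed to capture all linear inequalities.

Our purpose is to find the full scope of the theorem of Barbero and Sandu. We first remove the finiteness assumptions. The characterization holds for every signature and arbitrary distributions, provided disjunctions may be as long as the signature is large (Theorem \ref{thm:main}). For discrete signatures this length is optimal (Theorem \ref{thm:optimal}). For countable signatures we also determine what a single formula can define (Theorem \ref{thm:borel}).

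We then remove closure under rescaling, by allowing free use of the tensor. Theorem \ref{thm:tensor} characterizes the classes defined by single finitary formulas. Their description involves congruences as well as inequalities, so it goes beyond the linear classes of \cite{BV}. Theorem \ref{thm:theories} gives the corresponding completeness theorem for sets of formulas.

Several ideas come from elsewhere. Describing causal laws by intervening on all their arguments is the method of \cite{BY,BS}. Countable causal models with finite parent sets, and the weak topology on their interventional distributions, are studied by Ibeling and Icard \cite{II}. Theorem \ref{thm:borel} is modelled on the theorem of L\'opez-Escobar and Vaught \cite[\S16.C]{Kec}. Links between multiteam semantics and Presburger arithmetic appear in \cite{GW}.

\textbf{Structure of the paper.} Sections \ref{sec:prelim} and \ref{sec:lang} introduce the models and the languages. Section \ref{sec:complete} treats the classes closed under rescaling, and section \ref{sec:tensor} treats the tensor. Section \ref{sec:ladder} draws a consequence for the ladder of causation. The longer proofs are in the Appendix.

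\section{Semantic preliminaries}\label{sec:prelim}

\subsection{Signatures and causal laws}

A \textbf{signature} $\sigma$ consists of a nonempty set $Dom$ of variables and, for each $X\in Dom$, a nonempty metric space $Ran(X)$, a dense set of \textbf{named values} and a base of \textbf{named open sets}. Its \textbf{size} $|\sigma|$ is the number of pairs $(X,x)$ and $(X,U)$ with $x$ and $U$ named. We call $\sigma$ \textbf{countable} if $|\sigma|\le\aleph_0$. For a real-valued variable one may name the rationals and the rational intervals.

A signature is \textbf{discrete} if all its ranges are discrete and the named open sets are the singletons. A \textbf{finite} signature is a discrete one of finite size; these are the signatures of \cite{BS}. Boldface letters denote finite tuples or sets, and $Ran(\SET X)$ is the product of the ranges. An \textbf{assignment} $s$ chooses a value $s(X)\in Ran(X)$ for each variable.

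\begin{df}
A \textbf{function component} $\F$ declares some variables to be \textbf{endogenous}. To each such $V$ it assigns a finite nonempty set $PA_V\subseteq Dom\setminus\{V\}$ of \textbf{parents} and a continuous function $\F_V:Ran(PA_V)\to Ran(V)$ that depends on each of its arguments. The other variables are \textbf{exogenous}, and for them $PA_V=\emptyset$. We require \textbf{recursiveness}: each variable has finitely many ancestors and is not its own ancestor.
\end{df}

Continuity is automatic for discrete signatures. An assignment $s$ is \textbf{compatible} with $\F$ if $s(V)=\F_V(s(PA_V))$ for every endogenous $V$.

An \textbf{intervention} $\SET X=\SET x$ gives named values to finitely many distinct variables, possibly none. It turns $\F$ into the component $\F_{\SET X=\SET x}$ in which the variables of $\SET X$ have become exogenous. It turns $s$ into the unique assignment $s^\F_{\SET X=\SET x}$ that is compatible with $\F_{\SET X=\SET x}$, sends $\SET X$ to $\SET x$, and agrees with $s$ on the other exogenous variables.

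\subsection{Causal multiteams}

\begin{df}
A \textbf{causal multiteam} $T$ consists of a function component $\F$, a finite measure space $(\Omega,\mu)$ of \textbf{keys}, and for each key $k$ an assignment $s_k$ compatible with $\F$, called a \textbf{row}. Each column $k\mapsto s_k(X)$ must be measurable with separable image. We call $T$ \textbf{empty} if $\mu(\Omega)=0$, and \textbf{finite} if $\Omega$ is a finite subset of $\N$ with the counting measure.
\end{df}

The models of \cite{BS} are the finite causal multiteams of finite signature. For nonempty $T$, let $P_T^{\SET Y}$ be the joint distribution of the columns $\SET Y$ under $\mu/\mu(\Omega)$. We say that $S$ and $T$ are \textbf{rescalings} of each other, $S\sim T$, if they have the same function component and either both are empty, or both are nonempty and $P_S^{\SET Y}=P_T^{\SET Y}$ for all $\SET Y$.

The multiteam $T_{\SET X=\SET x}$ has the keys and measure of $T$, the rows $(s_k)^\F_{\SET X=\SET x}$ and the function component $\F_{\SET X=\SET x}$.

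\section{Events and probabilities}\label{sec:lang}

Events are described by the language $\CO$:
\[
\alpha::= X\in U\mid\neg\alpha\mid\alpha\land\alpha\mid \SET X=\SET x\cf\alpha,
\]
where $U$ is named. We write $X=x$ for $X\in\{x\}$ and use $\lor,\top$ as the usual abbreviations. These formulas are evaluated classically on compatible pairs $(s,\F)$, and $(s,\F)\models\SET X=\SET x\cf\alpha$ means $(s^\F_{\SET X=\SET x},\F_{\SET X=\SET x})\models\alpha$. By flatness this agrees with the team semantics of \cite{BS}.

Let $T^\alpha$ be the restriction of $T$ to the keys whose rows satisfy $\alpha$, and let $\mu_T(\alpha)$ be the measure of this set of keys. For nonempty $T$, put $P_T(\alpha)=\mu_T(\alpha)/\mu_T(\top)$. The language $\PCO$ is given by
\[
\varphi::=\Pr(\alpha)\triangleright\epsilon\mid\Pr(\alpha)\triangleright\Pr(\beta)\mid\varphi\land\varphi\mid\varphi\sqcup\varphi\mid\alpha\supset\varphi\mid\SET X=\SET x\cf\varphi,
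\]
where $\triangleright\in\{\ge,>\}$ and $\epsilon\in[0,1]\cap\mathbb Q$. The semantic clauses are as follows.
\begin{itemize}
\item An atom holds in $T$ iff $T$ is empty or $P_T$ satisfies the inequality.
\item $\land$ and $\sqcup$ are classical conjunction and disjunction.
\item $T\models\alpha\supset\varphi$ iff $T^\alpha\models\varphi$.
\item $T\models\SET X=\SET x\cf\varphi$ iff $T_{\SET X=\SET x}\models\varphi$.
\end{itemize}
The relations $\le,<,=,\neq$ are definable, using $\Pr(\neg\alpha)=1-\Pr(\alpha)$. A $\CO$ formula $\alpha$ used as a $\PCO$ formula stands for $\Pr(\alpha)\ge1$, and $\bot$ stands for $\Pr(\top)>1$.

For an infinite cardinal $\lambda$, the language $\PCO^\lambda$ consists of the disjunctions of at most $\lambda$ formulas of $\PCO$. The language $\PCO_{\omega_1}$ is the closure of $\PCO$ under countable conjunctions and disjunctions. Index sets are always nonempty. The next two lemmas adapt facts from \cite{BS,BV}.

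\begin{lem}\label{lem:linear}
For each $\varphi\in\PCO$, the condition $T\models\varphi$ is a finite Boolean combination of homogeneous linear inequalities with integer coefficients in finitely many numbers $\mu_T(\gamma)$, $\gamma\in\CO$.
\end{lem}
\begin{proof}
This is clear for atoms, since emptiness means $\mu_T(\top)=0$. For the conditionals use $\mu_{T^\alpha}(\gamma)=\mu_T(\alpha\land\gamma)$ and $\mu_{T_{\SET X=\SET x}}(\gamma)=\mu_T(\SET X=\SET x\cf\gamma)$.
\end{proof}

\begin{lem}\label{lem:inv}
Every formula of $\PCO^\lambda$ or $\PCO_{\omega_1}$ holds in all empty causal multiteams and is invariant under rescaling.
\end{lem}
\begin{proof}
The first claim follows by induction. For the second, fix $\F$ and $\gamma\in\CO$. Let $\SET Y$ list the variables of $\gamma$ and their ancestors. The truth value of $\gamma$ at $(s,\F)$ is a Borel function of $s(\SET Y)$, so $P_T(\gamma)$ is determined by $\F$ and $P_T^{\SET Y}$. Now apply Lemma \ref{lem:linear}.
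\end{proof}

\section{A semantically complete language for every signature}\label{sec:complete}

A \textbf{do formula} has the form
\[
\SET X=\SET x\cf\Pr(\alpha)\triangleright\epsilon,
\]
where $\alpha$ contains no counterfactual and $\SET X$ may be empty. It is \textbf{positive} if $\triangleright$ is $>$ and $\alpha$ is built from literals $Y\in U$ by $\land$ and $\lor$. Its \textbf{complement} is obtained by replacing $\alpha$ with $\neg\alpha$ and $\epsilon$ with $1-\epsilon$, and exchanging $\ge$ and $>$. A nonempty causal multiteam satisfies exactly one of a do formula and its complement.

Let $\M$ be any class of causal multiteams of signature $\sigma$, for example all of them or the finite ones. A set $\Gamma$ of formulas \textbf{defines} $\{T\in\M\mid T\models\Gamma\}$ in $\M$. Closure conditions on subclasses of $\M$ are understood relative to $\M$.

\begin{teo}[Expressive completeness]\label{thm:main}
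Let $\sigma$ be any signature, $\lambda\ge|\sigma|$ an infinite cardinal, and $\K\subseteq\M$. The following are equivalent.
\begin{enumerate}
\item $\K$ is definable by a set of $\PCO^\lambda$ formulas.
\item $\K$ is definable by a set of disjunctions of at most $\lambda$ do formulas.
\item $\K$ contains the empty members of $\M$ and is closed under rescaling.
\end{enumerate}
Suppose that $\sigma$ is finite and $\M$ consists of finite multiteams. Then the disjunctions in 2 can be taken finite, and such a $\K$ is also defined by a single countable disjunction of finite conjunctions of do formulas.
\end{teo}

The proof is in Appendix \ref{app:inf}. For $\lambda=\omega$ we obtain the theorem of \cite{BS} for all countable signatures and all distributions. In the setting of \cite{BS}, sets of formulas of the countable language $\PCO$ are already complete. The counting argument given there against countable languages applies only to definability by single formulas.

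The bound on $\lambda$ cannot be improved.

\begin{teo}[Optimality]\label{thm:optimal}
Let $\sigma$ be a discrete signature of infinite size $\kappa$, with at least two variables and at least two values for each variable. Some class of finite causal multiteams contains the empty ones and is closed under rescaling, but is not definable by a set of formulas each of which is a Boolean combination of fewer than $\kappa$ formulas of $\PCO$.
\end{teo}
\begin{proof}
Fix an assignment $s$. Take two variables and let $Y$ be one whose range is no larger than the other's. There are then $\kappa$ pairs $(Z,c)$ with $Z\ne Y$ and $c\in Ran(Z)\setminus\{s(Z)\}$. Fix a value $y'\neq s(Y)$.

Let $T_0$ have the single row $s$ and no endogenous variables. Let $T_{Z,c}$ have the same row and the single law
\[
Y:=y'\text{ if }Z=c,\qquad Y:=s(Y)\text{ otherwise.}
\]
Consider a sequence of interventions, none of which contains $Z=c$. It produces the same row in $T_0$ as in $T_{Z,c}$: in both, $Y$ keeps the value $s(Y)$ until it is intervened on, and is exogenous from then on. So the two multiteams agree on all formulas in whose antecedents $Z=c$ does not occur.

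Each formula of the kind considered omits some pair $(Z,c)$. If it holds in all the $T_{Z,c}$, it therefore holds in $T_0$. Hence the class $\{T\mid T\not\sim T_0\}$ is not definable.
\end{proof}

For such signatures, then, the theorem of \cite{BS} holds for $\PCO^\omega$ exactly when the signature is countable.

The same example shows that the assumptions on the laws cannot be dropped. If discontinuous laws were allowed, we could let $Z$ be real-valued and $c$ irrational; no intervention with rational values would detect the law of $T_{Z,c}$. If infinite parent sets were allowed, we could take Boolean variables, the row of zeros, and the law ``$Y=1$ iff infinitely many $Z_n$ equal $1$''; no intervention would detect it.

We turn to single formulas. Let $\sigma$ be countable, and let $\mathbb M$ be the set of rescaling classes of nonempty causal multiteams. Let $\mathfrak B$ be the $\sigma$-algebra on $\mathbb M$ generated by the distribution and the laws, that is, by
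\begin{itemize}
\item the functions $T\mapsto P_T^{\SET Y}(B)$, for Borel $B$;
\item the sets $\{T\mid PA_V=\SET A\}$ and $\{T\mid PA_V=\SET A,\ \F_V(\SET w)\in B\}$, for $\SET w\in Ran(\SET A)$ and Borel $B$.
\end{itemize}
Let $\tau$ be the topology on $\mathbb M$ generated by the positive do formulas. By the portmanteau theorem, it is the topology of weak convergence of all the distributions $P^{\SET Y}_{T_{\SET X=\SET x}}$. It is metrizable, because these distributions separate the points of $\mathbb M$ (Lemma \ref{lem:identify}).

The $\Sigma_1$ formulas are the countable disjunctions of finite conjunctions of positive do formulas. The $\Pi_\xi$ formulas arise from the $\Sigma_\xi$ formulas by exchanging $\land$ and $\sqcup$ and complementing the do formulas. For $1<\xi<\omega_1$, the $\Sigma_\xi$ formulas are the countable disjunctions of $\Pi_\eta$ formulas with $\eta<\xi$.

\begin{teo}[Single formulas]\label{thm:borel}
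Let $\sigma$ be countable. A class $\K$ of causal multiteams is definable by one $\PCO_{\omega_1}$ formula iff it contains the empty ones, is closed under rescaling, and its image in $\mathbb M$ belongs to $\mathfrak B$. Moreover, $\mathfrak B$ is the Borel $\sigma$-algebra of $\tau$, and such a class is $\mathbf\Sigma^0_\xi$ in $\tau$ iff it is definable by a $\Sigma_\xi$ formula.
\end{teo}

This is also proved in Appendix \ref{app:inf}. Once irrational probabilities are allowed, the infinitary resources are really needed.

\begin{prop}
Let $\sigma$ be countable, with some variable having two or more values. In the class of all causal multiteams, sets of $\PCO$ formulas are not expressively complete, and no countable bound on the nesting depth suffices in Theorem \ref{thm:borel}.
\end{prop}
\begin{proof}
Let $T_p$ have no endogenous variables and give weights $p$ and $1-p$ to two fixed distinct rows. The map $p\mapsto T_p$ is continuous and injective, so it embeds $[0,1]$ in $(\mathbb M,\tau)$. By Lemma \ref{lem:linear}, a $\PCO$ formula defines on $[0,1]$ a finite union of points and intervals with rational endpoints. So a set of such formulas cannot exclude just one irrational $p$. Formulas of bounded depth define sets of bounded Borel rank, whereas the Borel hierarchy of $[0,1]$ has length $\omega_1$ \cite[22.4]{Kec}.
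\end{proof}

\section{Beyond rescaling: the tensor disjunction}\label{sec:tensor}

In this section all causal multiteams are finite, and the signature is arbitrary. A sub-multiteam is obtained by restricting the set of keys. We consider three further operators.
\begin{itemize}
\item \textbf{Strict tensor}: $T\models\varphi\otimes\psi$ iff $T$ is the disjoint union of a sub-multiteam satisfying $\varphi$ and one satisfying $\psi$.
\item \textbf{Lax tensor} $\varphi\lor\psi$: the same, but the two parts may overlap.
\item \textbf{Boolean negation}: $T\models\bneg\varphi$ iff $T\not\models\varphi$.
\end{itemize}
We write $\PCO(\otimes)$, $\PCO(\otimes,\bneg)$, and so on, for the extensions of $\PCO$ in which the listed operators may be nested freely.

Either tensor destroys closure under rescaling, contrary to a remark in \cite[\S7]{BS}. The formula $(\Pr(X=0)=\frac23)\otimes X=1$ fails in a table whose $X$-column is $0,1$ and holds in one whose $X$-column is $0,0,1,1$. The same is true with $\lor$.

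\subsection{Finitary formulas}

A \textbf{partition} is a tuple $\gamma=(\gamma_1,\dots,\gamma_d)$ of $\CO$ formulas such that every compatible pair $(s,\F)$ satisfies exactly one $\gamma_i$. Let $\#_\gamma(T)\in\N^d$ count the rows of $T$ in each part. For $A\subseteq\N^d$, put
\[
\K(\gamma,A)=\{T\mid\#_\gamma(T)\in A\}.
\]
Write $e_i$ for the unit vectors, $r_i(x)=\sum_{j\ne i}x_j$, and $P^*$ for the set of $\N$-linear combinations of $P\subseteq\N^d$. A set is \textbf{semilinear} if it is a finite union of \textbf{linear} sets $b+P^*$, with $P$ finite.

\begin{df}
A set $A\subseteq\N^d$ is \textbf{stable} if there is $N\ge1$ such that, for all $i$ and $x$,
\[
x_i>N\,r_i(x)\quad\Longrightarrow\quad(x\in A\iff x+e_i\in A).
\]
It is \textbf{weakly stable} if this holds with the premise $x_i>N(1+r_i(x))$. It is \textbf{tame} if it is semilinear and stable, contains $0$, and contains $nx$ whenever $x\in A$ and $n\ge1$.
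\end{df}

Stability says that when one kind of row outnumbers all the others by a large factor, the exact number of such rows is irrelevant. For instance, ``$x_1$ is even and $x_1\le10x_2$'' is tame, while ``$x_1$ is even'' is not.

\begin{teo}[Finitary characterization]\label{thm:tensor}
Let $\K$ be a class of finite causal multiteams of any signature.
\begin{enumerate}
\item $\K$ is definable by one $\PCO(\otimes)$ formula iff $\K=\K(\gamma,A)$ for some partition $\gamma$ and some tame $A$. The same holds for $\PCO(\otimes,\lor)$.
\item $\K$ is definable by one $\PCO(\otimes,\bneg)$ formula iff $\K=\K(\gamma,A)$ for some partition $\gamma$ and some semilinear, weakly stable $A$.
\end{enumerate}
\end{teo}

The proof is in Appendix \ref{app:tensor}. For finite signatures the partition can be eliminated. Let $\K_\F$ be the set of vectors that list the multiplicities of the assignments compatible with $\F$, for the members of $\K$ with function component $\F$.

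\begin{cor}
Let $\sigma$ be finite. Then $\K$ is definable by one $\PCO(\otimes)$ formula iff it is closed under renaming keys and every $\K_\F$ is tame.
\end{cor}
\begin{proof}
If $\K=\K(\gamma,A)$ with $A$ tame, then $\K_\F$ is a preimage of $A$ of the kind treated in Lemma \ref{lem:closure}, so it is tame.

Conversely, there are $\CO$ formulas $\Phi^\F$ such that $(s,\mathcal G)\models\Phi^\F$ iff $\mathcal G=\F$ (\cite{BY}, and the Appendix of \cite{BS}). So there is a partition $\gamma$ with one part for each compatible pair. Place the sets $\K_\F$ on disjoint blocks of coordinates and let $A$ be their union. Then $\K=\K(\gamma,A)$. The set $A$ is tame: for stability, note that if $x_i>0$ then $x$ and $x+e_i$ have the same support.
\end{proof}

Among the classes closed under rescaling, Theorem \ref{thm:tensor} yields exactly the linear ones. The link between the tensor and linear inequalities is due to Barbero and Virtema \cite{BV}.

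\begin{cor}
A class $\K$ closed under rescaling is definable by one $\PCO(\otimes)$ formula iff it contains the empty multiteams and its nonempty members are described by a finite Boolean combination of rational linear inequalities in numbers $P_T(\alpha)$, $\alpha\in\CO$.
\end{cor}
\begin{proof}
Such a combination amounts to a Boolean combination of sign conditions on linear forms in some $\#_\gamma(T)$. Together with $0$ it defines a tame set, by Lemma \ref{lem:closure}.

Conversely, let $\K=\K(\gamma,A)$, and take $\Lambda$ and $Q$ as in the proof of Lemma \ref{lem:tame}. By closure under rescaling, $T\in\K$ iff $Q\cdot\#_\gamma(T)\in A$. This depends only on the signs of the forms of $\Lambda$ at $\#_\gamma(T)$.
\end{proof}

It is asked in \cite[\S6.1]{BS} whether probabilistic independence is expressible in $\PCO$. For $\PCO$ itself a negative answer can also be derived from the linear characterization in \cite{BV}. It persists in our strongest finitary language.

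\begin{cor}
Let $X,Y$ be distinct Boolean variables of a discrete signature. No formula of $\PCO(\otimes,\bneg)$ expresses that the events $X=0$ and $Y=0$ are independent.
\end{cor}
\begin{proof}
Make all variables exogenous and fix the values of the variables other than $X,Y$. Let $x_{ab}$ count the rows with $X=a$ and $Y=b$. By Theorem \ref{thm:tensor}, a formula defines a semilinear set of such vectors. Independence means $x_{00}x_{11}=x_{01}x_{10}$. Imposing $x_{00}=1$ and $x_{01}=x_{10}$ and projecting on $x_{11}$ gives the set of squares, which is not semilinear.
\end{proof}

\subsection{Sets of formulas}

Write $nT$ for any finite causal multiteam with the function component of $T$ and $n$ times as many copies of each assignment. Thus $1T$ is any renaming of the keys of $T$.

\begin{teo}[Completeness without rescaling]\label{thm:theories}
Let $\lambda\ge|\sigma|$ be infinite, and let $\K$ be a class of finite causal multiteams. Then $\K$ is definable by a set of disjunctions of at most $\lambda$ formulas of $\PCO(\otimes)$ iff
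\begin{enumerate}
\item $\K$ contains the empty causal multiteams;
\item $T\in\K$ implies $nT\in\K$ for all $n\ge1$;
\item if $T$ has one row and $nT\in\K$ for some $n\ge1$, then $T\in\K$.
\end{enumerate}
The same holds for $\PCO(\lor)$. With $\PCO(\otimes,\bneg)$, one obtains exactly the classes that are closed under renaming keys and contain all or none of the empty causal multiteams. If $\sigma$ is finite, finite disjunctions suffice in each case.
\end{teo}

The proof is at the end of Appendix \ref{app:tensor}.

\section{Consequences for the ladder of causation}\label{sec:ladder}

The normal form theorem of \cite{BS} reduces $\PCO$ and $\PCO^\omega$ to three kinds of statement: conditional probabilities, unconditional \emph{do} expressions, and counterfactuals conditioned on the actual state. Theorems \ref{thm:main} and \ref{thm:borel} show that with infinitary connectives the second kind suffices, if we count the empty intervention as an intervention. In particular, over a countable signature every formula of $\PCO_{\omega_1}$ is equivalent to a countable Boolean combination of do formulas. Interventions cannot be dispensed with, since the multiteams $T_0$ and $T_{Z,c}$ above have the same observational distribution.

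This does not conflict with the causal hierarchy theorems \cite{BCII,II}, in which the exogenous variables are hidden. In a causal multiteam every variable can be observed and intervened on. The third rung therefore adds expressive power only when the connectives or the access to the variables are restricted.

\section{Conclusions}

Closure under rescaling characterizes the infinitary language for every signature and every distribution, and the size of the signature gives the exact length of the disjunctions required in the infinite discrete case. For countable signatures, single formulas add only the requirement of measurability. With the tensor, rescaling gives way to closure under multiples, and finitary definability adds semilinearity and stability.

Some questions remain open. Theorem \ref{thm:tensor} bounds the finitary language $\PCO(\lor)$ from above, but we have not characterized it. We have studied the tensors only on finite multiteams. Finally, we have not treated cyclic systems with several solutions, for which a semantics of interventions must first be chosen.

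\appendix
\begin{center}\Large\textbf{APPENDIX}\end{center}

\section{Proofs of the characterization theorems for the infinitary languages}\label{app:inf}

We first recover the causal graph from interventional distributions. Let $T$ be nonempty. For finite $\SET A\subseteq Dom\setminus\{V\}$ and named $\SET a$, let $\nu_T(V,\SET A,\SET a)$ be the distribution of $V$ in $T_{\SET A=\SET a}$. Say that $\SET A$ \textbf{screens} $V$ in $T$ if
\[
\nu_T(V,\SET B,\SET b)=\nu_T(V,\SET A,\SET b_{\upharpoonright\SET A})
\]
for all finite $\SET B$ with $\SET A\subseteq\SET B\subseteq Dom\setminus\{V\}$ and all named $\SET b$.

\begin{lem}\label{lem:screen}
$\SET A$ screens $V$ iff $PA_V\subseteq\SET A$.
\end{lem}
\begin{proof}
If $V$ is exogenous, interventions on other variables leave its column unchanged, so every $\SET A$ screens it.

Let $V$ be endogenous. Whenever $\SET B\supseteq PA_V$, the distribution $\nu_T(V,\SET B,\SET b)$ is the point mass at $\F_V(\SET b_{\upharpoonright PA_V})$. Hence every $\SET A\supseteq PA_V$ screens $V$.

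Suppose instead that $Z\in PA_V\setminus\SET A$. The function $\F_V$ takes different values on two tuples that differ only at $Z$. By continuity and density we may take these tuples named. Extend them by common named values to $\SET B=\SET A\cup PA_V$. The resulting interventions agree on $\SET A$ and give $V$ different distributions. So $\SET A$ does not screen $V$.
\end{proof}

\begin{lem}\label{lem:identify}
Nonempty causal multiteams $S,T$ that satisfy the same positive do formulas are rescalings of each other.
\end{lem}
\begin{proof}
Call a finite conjunction of literals $Y\in U$ a \emph{box}. After any intervention, $S$ and $T$ give equal probabilities to all boxes.

Fix the intervention and a tuple $\SET Y$. In both multiteams the columns $\SET Y$ take their values in one separable subspace of $Ran(\SET Y)$. The traces of the boxes on this subspace are closed under intersection, and they generate its Borel sets by the Lindel\"of property. Hence $P^{\SET Y}_{S_{\SET X=\SET x}}=P^{\SET Y}_{T_{\SET X=\SET x}}$.

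The empty intervention gives $P_S^{\SET Y}=P_T^{\SET Y}$. By Lemma \ref{lem:screen}, $S$ and $T$ have the same parent sets, and thus the same endogenous variables. Intervening on $PA_V$ shows that their laws for $V$ agree on named tuples. By continuity they agree everywhere.
\end{proof}

\begin{lem}\label{lem:exclude}
For each nonempty $T$ there is a disjunction $\Delta_T$ of at most $\max(|\sigma|,\aleph_0)$ do formulas such that, for all $S$,
\[
S\models\Delta_T\iff S\not\sim T.
\]
If $\sigma$ and $T$ are finite, $\Delta_T$ can be taken finite.
\end{lem}
\begin{proof}
Let $\Delta_T$ be the disjunction of all the do formulas false in $T$. It holds in empty multiteams and fails in the rescalings of $T$, by Lemma \ref{lem:inv}. If $S$ is nonempty and $S\not\sim T$, then $S$ and $T$ disagree on some do formula by Lemma \ref{lem:identify}. That formula or its complement is a disjunct true in $S$.

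If $\sigma$ and $T$ are finite, there are finitely many numbers $\epsilon=P_{T_{\SET X=\SET x}}(\SET Y=\SET y)$, and they are rational. They determine which do formulas hold. It suffices to keep, for each of them, the two disjuncts $\SET X=\SET x\cf\Pr(\SET Y=\SET y)>\epsilon$ and $\SET X=\SET x\cf\Pr(\SET Y\ne\SET y)>1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly 2 implies 1, and 1 implies 3 by Lemma \ref{lem:inv}. If 3 holds, then $\{\Delta_T\mid T\in\M\setminus\K\}$ defines $\K$ by Lemma \ref{lem:exclude}.

In the finite case each $\Delta_T$ is finite. The conjunction of the complements of its disjuncts holds exactly in the rescalings of $T$ and in the empty multiteams. There are only countably many rescaling classes. So $\K$ is also defined by the countable disjunction of $\bot$ and these conjunctions, for nonempty $T\in\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
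Let $\mathfrak A$ be the $\sigma$-algebra on $\mathbb M$ generated by the positive do formulas. There are countably many of these, so the open sets of $\tau$ are exactly the sets defined by $\Sigma_1$ formulas, and $\mathfrak A$ is the Borel $\sigma$-algebra of $\tau$. By induction on $\xi$, the $\mathbf\Sigma^0_\xi$ sets are exactly those defined by $\Sigma_\xi$ formulas. In view of Lemma \ref{lem:inv}, it remains to prove two claims: $\mathfrak B\subseteq\mathfrak A$, and every $\PCO$ formula defines a member of $\mathfrak B$.

For the first claim, the function $T\mapsto P^{\SET Y}_{T_{\SET X=\SET x}}(B)$ is $\mathfrak A$-measurable when $B$ is a box. By the $\pi$--$\lambda$ theorem it is so for every Borel $B$. Two distributions are equal iff they agree on the countably many boxes. Hence the condition ``$\SET A$ screens $V$'' belongs to $\mathfrak A$. By Lemma \ref{lem:screen}, so does the condition $PA_V=\SET A$.

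On the set where $PA_V=\SET A\ne\emptyset$, and for named $\SET w$, we have $\F_V(\SET w)\in B$ iff $\nu_T(V,\SET A,\SET w)(B)=1$. So $T\mapsto\F_V(\SET w)$ is $\mathfrak A$-measurable there. For arbitrary $\SET w$ it is a pointwise limit of such maps, and is again measurable.

For the second claim, by Lemma \ref{lem:linear} it suffices to show that $T\mapsto P_T(\gamma)$ is $\mathfrak B$-measurable for $\gamma\in\CO$. Let $\SET Y$ list the variables of $\gamma$ and their ancestors. Split $\mathbb M$ into countably many members of $\mathfrak B$, on each of which $\SET Y$ and the parent sets of its members are constant.

On one such piece, for endogenous $V\in\SET Y$, the map $(T,\SET w)\mapsto\F_V(\SET w)$ is measurable in $T$ and continuous in $\SET w$. Since $\SET w$ ranges over a separable metric space and the values lie in a metric space, this map is jointly measurable \cite[Lemma 4.51]{AB}. The truth value $g(T,\SET y)\in\{0,1\}$ of $\gamma$ at a row with values $\SET y$ is computed by finitely many applications of these maps, followed by tests of membership in open sets. So $g$ is jointly measurable. Therefore
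\[
P_T(\gamma)=\int g(T,\SET y)\,P_T^{\SET Y}(d\SET y)
\]
is measurable in $T$, being the integral of a bounded measurable function against a probability kernel.
\end{proof}

\section{Proofs of the characterization theorems for the tensor}\label{app:tensor}

We use three classical facts.
\begin{itemize}
\item The semilinear sets are exactly the sets first-order definable in $(\N,+)$. They are also exactly the Boolean combinations of integer linear inequalities and congruences (Ginsburg--Spanier and Presburger; see \cite{GS}).
\item For an integer linear form $L$, the monoid $\{x\in\N^d\mid L(x)\ge0\}$ is finitely generated (Gordan; see \cite{Sch}).
\item A nonnegative real combination of finitely many vectors is a nonnegative combination of a linearly independent subset of them (Carath\'eodory; see \cite{Sch}).
\end{itemize}
Linear forms are homogeneous with integer coefficients. We write $A^\circ=A\cup\{0\}$, $A+B=\{y+z\mid y\in A,\ z\in B\}$, and
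\[
A\lor B=\{x\mid y\le x,\ z\le x,\ x\le y+z\text{ for some }y\in A,\ z\in B\},
\]
with the coordinatewise order. A \textbf{merging map} is a linear map $\N^d\to\N^{d'}$ that sends each unit vector to a unit vector or to $0$.

\begin{lem}\label{lem:closure}
\begin{enumerate}
\item The sets $\{L\ge0\}$ and $\{L>0\}^\circ$ are tame. Tame sets are closed under $\cap$, $\cup$, $+$, $\lor$ and preimages by merging maps.
\item Semilinear, weakly stable sets are closed under Boolean operations, $+$ and preimages by merging maps.
\end{enumerate}
\end{lem}
\begin{proof}
All the operations preserve definability in $(\N,+)$. Those in 1 preserve membership of $0$ and closure under multiples. So only stability needs checking. A stability constant can always be increased, which settles the Boolean operations.

\emph{Inequalities.} Let $N\ge1$ bound the absolute values of the coefficients of $L$, and let $x_i>Nr_i(x)$. If $L(e_i)=0$, then $L(x)=L(x+e_i)$. Otherwise both numbers have the sign of $L(e_i)$.

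\emph{Preimages.} If $\pi e_i=0$, then $\pi x=\pi(x+e_i)$. If $\pi e_i=e_k$, then $(\pi x)_k\ge x_i$ and $r_k(\pi x)\le r_i(x)$. So the same constant works, for both notions of stability.

\emph{Sums of tame sets.} Let $N$ work for $A$ and $B$, and let $x_i>(N+1)r_i(x)$. Suppose $x=y+z$ with $y\in A$, $z\in B$. Then $y_i>Nr_i(y)$ or $z_i>Nr_i(z)$, and we can add $e_i$ to that summand.

Conversely, suppose $x+e_i=y+z$. If $y_i-1>Nr_i(y)$ or $z_i-1>Nr_i(z)$, we can subtract $e_i$ from that summand. Otherwise $x_i\le Nr_i(x)+1$. This forces $r_i(x)=0$ and $x=y=z=e_i$. Then $x=y+0\in A+B$.

\emph{Sums of weakly stable sets.} Let $x_i>(2N+1)(1+r_i(x))$, so that $x_i>N(2+r_i(x))+1$. If $x=y+z$, one summand satisfies the premise of weak stability. If $x+e_i=y+z$, one summand satisfies it after $e_i$ is subtracted. We conclude as before.

\emph{Lax tensor.} Let $x_i>2Nr_i(x)$. If $y,z$ witness $x\in A\lor B$, then one of them, say $y$, has $y_i\ge x_i/2>Nr_i(y)$. So $y+e_i,z$ are witnesses for $x+e_i$. Given witnesses for $x+e_i$, subtract $e_i$ from each one whose $i$th coordinate is $x_i+1$. By stability they remain in $A$ and $B$, and they are witnesses for $x$.
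\end{proof}

\begin{lem}\label{lem:upper}
Every $\PCO(\otimes,\lor)$ formula defines a class $\K(\gamma,A)$ with $A$ tame. Every $\PCO(\otimes,\bneg)$ formula defines such a class with $A$ semilinear and weakly stable.
\end{lem}
\begin{proof}
We use induction and Lemma \ref{lem:closure}. For an atom, take the partition generated by its events; then $A$ has the form $\{L\ge0\}$ or $\{L>0\}^\circ$.

Refining a partition replaces $A$ by its preimage under a merging map, so two subformulas may be assumed to use the same partition. Then $\land,\sqcup,\otimes,\lor,\bneg$ correspond to $\cap,\cup,+,\lor$ and complement. For the tensors, this holds because the rows in each part can be distributed in any proportion.

If $\varphi$ defines $\K(\gamma,A)$, then $\SET X=\SET x\cf\varphi$ is described by the partition $(\SET X=\SET x\cf\gamma_i)_{i\le d}$ and the same set $A$. The formula $\alpha\supset\varphi$ is described by the partition $(\alpha\land\gamma_1,\dots,\alpha\land\gamma_d,\neg\alpha)$ and the set $A\times\N$.
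\end{proof}

For the converse, fix a partition $\gamma$. Call $A\subseteq\N^d$ \textbf{expressible} if $\K(\gamma,A)$ is defined by a $\PCO(\otimes)$ formula. The expressible sets include $\{0\}$ and $\N^d$, and are closed under $\cap$, $\cup$ and $+$. A nonzero vector is \textbf{primitive} if its coordinates have greatest common divisor $1$. It is \textbf{admissible} if it is a unit vector or has at least two nonzero coordinates. Primitive vectors are admissible.

\begin{lem}[Rays]\label{lem:rays}
If $u$ is primitive, then $(\N^d\setminus\N u)^\circ$ is expressible. If $v$ is admissible, then $\N v$ is expressible.
\end{lem}
\begin{proof}
Let $i\neq j$ and $p,q\in\N$ with $p+q>0$. The set $\{qx_i=px_j\}$ is expressed by
\[
(\gamma_i\lor\gamma_j)\supset\Pr(\gamma_i)=\tfrac p{p+q}.
\]
To express $\{qx_i\ne px_j\}^\circ$, replace $=$ by $\ne$ and add the conjunct $\Pr(\gamma_i\lor\gamma_j)>0$. For primitive $u$, the set $\N u$ is given by the equations $u_jx_i=u_ix_j$. So both $\N u$ and $(\N^d\setminus\N u)^\circ$ are expressible.

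Now let $v=mu$, with $u$ primitive and $u_i,u_j>0$ for some $i\ne j$. The vector $w=v_ie_i+e_j$ is primitive, so the set
\[
B=\N w+\sum_{k\ne i}\N e_k=\{x\mid v_i\text{ divides }x_i,\ x_j\ge x_i/v_i\}
\]
is expressible. We have $tu\in B$ iff $m$ divides $t$. Hence $\N v=\N u\cap B$.
\end{proof}

Every expressible set contains $0$, so a sum $A+B$ always includes $B$. Strict inequalities therefore need a separate argument.

\begin{lem}\label{lem:halfopen}
Let $P$ be a linearly independent set of primitive vectors, and let $b$ be an admissible vector outside its span. Then $(\N^+b+P^*)^\circ$ is expressible.
\end{lem}
\begin{proof}
For $P=\emptyset$ this is Lemma \ref{lem:rays}. Otherwise, for each $p\in P$, the set
\[
H_p=(\N b+\N p)\cap(\N^d\setminus\N p)^\circ=(\N^+b+\N p)^\circ
\]
is expressible. So is
\[
H_p+(P\setminus\{p\})^*=(\N^+b+P^*)\cup(P\setminus\{p\})^*.
\]
By linear independence, only $0$ belongs to all the sets $(P\setminus\{p\})^*$. Intersecting over $p\in P$ thus gives $(\N^+b+P^*)^\circ$.
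\end{proof}

\begin{lem}[Inequalities]\label{lem:ineq}
For every linear form $L$, the sets $\{L=0\}$ and $\{L>0\}^\circ$ are expressible.
\end{lem}
\begin{proof}
Take finitely many generators of the monoid $\{L\ge0\}$. Dividing each by the greatest common divisor of its coordinates, we may assume they are primitive. Let $G_0$ and $G_+$ consist of those with $L=0$ and $L>0$, respectively. Then $\{L=0\}=G_0^*$ is expressible.

If $L(x)>0$, then $x=g+y+z$ with $g\in G_+$, $y\in G_0^*$ and $z\in G_+^*$. Write $y=\sum_{p\in P}t_pp$, with $P\subseteq G_0$ linearly independent and $t_p\ge0$ real. Put
\[
c=y-\sum_{p\in P}\lfloor t_p\rfloor p,\qquad b=g+c.
\]
Then $c\in\N^d$ and $L(c)=0$. The vector $c$ ranges over a finite set, since it is bounded by the sum of the vectors in $G_0$.

As $L(b)>0$, the vector $b$ is outside the span of $P$. It is also admissible. Indeed, if $b$ is a multiple of $e_i$, then $g=e_i$, and $L(c)=0$ forces $c=0$.

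By Lemma \ref{lem:halfopen}, the set $(\N^+b+P^*)^\circ+G_+^*$ is expressible. It contains $x$ and is included in $\{L>0\}^\circ$. Only finitely many such sets arise, and their union with $\{0\}$ is $\{L>0\}^\circ$.
\end{proof}

\begin{lem}\label{lem:tame}
Every tame set $A$ is expressible.
\end{lem}
\begin{proof}
Let $N$ be a stability constant for $A$. Given a finite set $\Lambda$ of linear forms and integers $B\ge0$, $M\ge1$, write $x\approx y$ if $x\equiv y\pmod M$ coordinatewise and, for each $L\in\Lambda$,
\[
L(x)=L(y),\quad\text{or}\quad L(x),L(y)>B,\quad\text{or}\quad L(x),L(y)<-B.
\]
This equivalence relation has finitely many classes, all semilinear. As $A$ is semilinear, we can choose $\Lambda,B,M$ so that $A$ is a union of classes. We include in $\Lambda$ the coordinates $x_i$ and the forms $V_i(x)=x_i-Nr_i(x)$. In particular, $\{0\}$ is a class. Put $Q=M(B+1)$.

The set $A\setminus\{0\}$ is a finite union of linear sets $b+P^*$, each included in one class, with $0\notin P$. We may assume that every $p\in P$ is divisible by $Q$: replace each $p$ by $Qp$, and $b$ by the finitely many vectors $b+\sum_pt_pp$ with $0\le t_p<Q$.

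It suffices to find, for each such linear set, an expressible set between $b+P^*$ and $A$. Let
\[
C=\{x\in\N^d\mid L(x)\text{ and }L(b)\text{ have the same sign for all }L\in\Lambda\},
\]
where the signs are $-$, $0$ and $+$. Then $b+P^*\subseteq C$, and $C^\circ$ is expressible by Lemma \ref{lem:ineq}.

\emph{Claim 1: $C\cap(\N b+P^*)\subseteq A$.} Let $x=nb+y\in C$, with $y\in P^*$.

Suppose $n\ge1$. We have $b+y\approx b$, and this relation is preserved when $(n-1)b$ is added to both sides. Indeed, congruences and equal values of $L$ are preserved; and if $L(b+y)$ and $L(b)$ both exceed $B$, or are both below $-B$, the added term has the same sign as they do. So $x\approx nb$, and $nb\in A$ by closure under multiples.

Suppose $n=0$. Then $x$ and $Qb$ are both divisible by $Q$ and give the same sign to each $L\in\Lambda$. Their nonzero $L$-values have absolute value at least $Q>B$. So $x\approx Qb\in A$. This proves Claim 1.

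The vectors in $\{b\}\cup P$ need not be admissible. Let $b',P'$ be obtained by replacing every inadmissible vector $te_i$ by $e_i$.

\emph{Claim 2: $C\cap(\N b'+P'^*)\subseteq A$.} If nothing was replaced, this is Claim 1. So suppose $te_i\in\{b\}\cup P$. Then $b+kte_i\in C$ for all $k\ge0$. Taking $k$ large shows that, for each $L\in\Lambda$, the number $L(e_i)$ is zero or has the sign of $L(b)$.

It follows that $C+e_i\subseteq C$. Since $V_i(e_i)=1$, it also follows that $V_i>0$ throughout $C$. Two different forms $V_i,V_j$ are never both positive at a point of $\N^d$, so all the replaced vectors are multiples of this one $e_i$.

Let $x\in C\cap(\N b'+P'^*)$. Round up the coefficient of each replaced vector $te_i$ to a multiple of $t$. This gives $k\ge0$ with $x+ke_i\in C\cap(\N b+P^*)$. By Claim 1, $x+ke_i\in A$. The points $x,x+e_i,\dots,x+ke_i$ all satisfy $V_i>0$, so stability gives $x\in A$. This proves Claim 2.

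Thus $C^\circ\cap(\N b'+P'^*)$ lies between $b+P^*$ and $A$. It is expressible by Lemma \ref{lem:rays}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Part 1 follows from Lemmas \ref{lem:upper} and \ref{lem:tame}. One direction of part 2 is in Lemma \ref{lem:upper}.

For the other, put $\mathrm{NE}=\bneg\bot$. The formula $\gamma_i\land\mathrm{NE}\land\bneg(\mathrm{NE}\otimes\mathrm{NE})$ defines $\{e_i\}$. Taking sums, we can define every singleton. By Lemma \ref{lem:rays}, we can then define every linear set $b+P^*$ in which $P$ consists of admissible vectors. The empty set is defined by $\bot\land\mathrm{NE}$.

Let $A$ be semilinear and weakly stable with constant $N$. The sets $W_i=\{x\mid x_i>N(1+r_i(x))\}$ are pairwise disjoint. Decompose each of the semilinear sets $A\cap W_i$ and $A\setminus\bigcup_iW_i$ into linear sets $b+P^*$ with $0\notin P$.

If $te_i\in P$, then $b+P^*$ meets $W_i$, so it is included in $A\cap W_i$. By weak stability, it remains included in $A\cap W_i$ when $te_i$ is replaced by $e_i$. After these replacements, $A$ is a finite union of definable linear sets.
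\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theories}]
Conditions 1--3 hold for every class $\K(\gamma,A)$ with $A$ tame. For 3, note that stability gives $e_i\in A\iff ne_i\in A$. The conditions are preserved by nonempty unions and by intersections, so they are necessary by Lemma \ref{lem:upper}. The same lemma gives the necessity of the conditions for $\PCO(\otimes,\bneg)$.

Assume 1--3. For each $T\notin\K$ we find a formula that is false in $T$ and true throughout $\K$. The finite rescalings of $T$ are those with the same function component and the same relative multiplicities of assignments, because finitely many assignments are separated by finitely many variables. So they are the multiples $nR$ of a smallest one $R$. Say $T=mR$.

If $R$ has one row, then no $nR$ belongs to $\K$, by 2 and 3. The formula $\Delta_T$ of Lemma \ref{lem:exclude} is then as required.

Otherwise $R$ contains two different assignments. Choose a literal $\alpha$ that holds in $a>0$ rows of $R$ and fails in some row. For $k\ge1$ put
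\[
\delta_k=\Big(\Pr(\alpha)=\frac{ka}{ka+1}\Big)\otimes\neg\alpha.
\]
A multiteam with $u$ rows satisfying $\alpha$ and $v$ other rows satisfies $\delta_k$ iff $ka$ divides $u$ and $u/(ka)\le v$. Hence $nR\models\delta_k$ iff $k$ divides $n$. Let
\[
\theta=(\delta_{m+1}\otimes\dots\otimes\delta_{2m+1})\sqcup\bigsqcup_{k\le m,\ k\nmid m}\delta_k,
\]
omitting the second part if its index set is empty.

The formula $\theta$ fails in $mR$. The second part clearly does. For the first, any part of a splitting that contained an $\alpha$-row would contain at least $(m+1)a$ of them, and there are only $ma$.

Now let $nR\in\K$. By 2, $n$ does not divide $m$. If $n\le m$, then $nR$ satisfies the disjunct $\delta_n$. If $n>m$, then $n$ is a sum of numbers from $\{m+1,\dots,2m+1\}$, so $nR$ satisfies the first disjunct. Thus $\Delta_T\sqcup\theta$ is false in $T$ and true throughout $\K$. The same argument works with $\lor$ in place of $\otimes$.

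Finally, allow $\bneg$. The $k$-fold tensor of $\mathrm{NE}$ says that there are at least $k$ rows, so some formula $\rho_k$ says that the number of rows differs from $k$. If $T$ has $k\ge1$ rows, then $\Delta_T\sqcup\rho_k$ fails exactly in the renamings of $T$. Take these formulas for all nonempty $T\notin\K$, and add $\mathrm{NE}$ if $\K$ has no empty members. The resulting set defines $\K$.

In every case the only infinite disjunction is $\Delta_T$, which is finite when $\sigma$ is finite.
\end{proof}

\end{document}
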